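\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newenvironment{claimproof}[1]
  {\par\noindent\textit{Proof of Claim~\ref{#1}.}~}
  {\hfill$\diamondsuit$\par\medskip}

\title{Flexible List Colorings in Graphs of Bounded Degree by a Greedy Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is \emph{$\varepsilon$-flexibly $k$-choosable} if, whenever its vertices have lists of $k$ colors and some of them request a color from their list, a proper list coloring grants at least an $\varepsilon$ fraction of the requests. Bradshaw, Masa\v{r}\'ik, and Stacho showed that a connected graph of maximum degree $\Delta\ge3$ other than $K_{\Delta+1}$ is $\frac1{6\Delta}$-flexibly $\Delta$-choosable and, by a separate argument, weighted $\frac1{2\Delta^4}$-flexibly $\Delta$-choosable. We give one short proof of both statements, which also improves the fractions to $\frac1{5\Delta+1}$ and $\frac1{\Delta(5\Delta+1)}$. We show that $s$ granted requests rule out the requests of at most $5\Delta s$ other vertices, so it suffices to grant requests greedily.
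\end{abstract}

\maketitle

\section{Introduction}
A \emph{list assignment} $L$ gives each vertex $v$ of a graph $G$ a finite set $L(v)$ of colors. An \emph{$L$-coloring} selects a color from each list so that adjacent vertices receive different colors. When the colors of some vertices are prescribed, an $L$-coloring may no longer exist. Dvo\v{r}\'ak, Norin, and Postle~\cite{DNP} proposed to treat the prescribed colors as preferences, of which only a fixed fraction must be respected.

Formally, a \emph{request} is a function $f$ on a set $R\subseteq V(G)$ with $f(r)\in L(r)$ for all $r\in R$. The graph $G$ is \emph{$\varepsilon$-flexible} with respect to $L$ if every request agrees with some $L$-coloring on at least $\varepsilon|R|$ vertices. It is \emph{weighted $\varepsilon$-flexible} with respect to $L$ if, for all nonnegative weights $w(v,c)$, some $L$-coloring $\varphi$ satisfies
\[
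\sum_{v\in V(G)}w(v,\varphi(v))\ge\varepsilon\sum_{v\in V(G)}\sum_{c\in L(v)}w(v,c).
\]
When the property holds for all assignments of lists of size $k$, we call $G$ \emph{(weighted) $\varepsilon$-flexibly $k$-choosable}.

For a connected graph $G\not\cong K_{\Delta+1}$ of maximum degree $\Delta\ge3$, the list version of Brooks' theorem provides a coloring from lists of size $\Delta$~\cite{ERT}. Axenovich~\cite{Axenovich} and Albertson, Kostochka, and West~\cite{AKW} showed that one may also prescribe the colors of vertices at pairwise distance at least $8$. Bradshaw, Masa\v{r}\'ik, and Stacho answered a question from~\cite{DNP} with the following result on arbitrary requests.

\begin{theorem}[{\cite[Theorem 2.4]{BMS}}]\label{thm:BMS}
Every connected graph $G\not\cong K_{\Delta+1}$ of maximum degree $\Delta\ge3$ is both $\frac1{6\Delta}$-flexibly $\Delta$-choosable and weighted $\frac1{2\Delta^4}$-flexibly $\Delta$-choosable.
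\end{theorem}

Later work on flexibility~\cite{BB,BCK} quotes these bounds, and we know of no other proof of the theorem.

\subsection{Our Results}
The two halves of Theorem~\ref{thm:BMS} have separate proofs in~\cite{BMS}. Both precolor many vertices and then uncolor some of them until the coloring extends. The weighted proof starts from vertices at pairwise distance at least $4$. The unweighted proof starts from an independent set, and it uses two phases of uncoloring, a case analysis of an auxiliary bipartite graph, and discharging.

In Section~\ref{s:maxdeg}, we replace both proofs with one count: a set $S$ of granted requests rules out at most $5\Delta|S|$ others (Lemma~\ref{lem:blocked}). Thus \emph{every} maximal set of requests that can be granted together is large, and no coloring ever needs repair. To handle weights, we consider the requests from heaviest to lightest. This gives the fractions
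\[
\frac1{5\Delta+1}>\frac1{6\Delta}\qquad\text{and}\qquad\frac1{\Delta(5\Delta+1)}>\frac1{2\Delta^4}
\]
(Theorem~\ref{thm:main}). As in \cite[Theorems 2.5 and 2.8]{BMS}, a vertex $v$ of degree less than $\Delta$ needs only $\deg(v)+1$ colors.

The only coloring result that we use without proof is the classical degree-choosability theorem, on which~\cite{BMS} also relies. From~\cite{BMS} we take the notion of a bad component, the idea of finding a diamond at a terminal clique, and the reduction to one weighted color per vertex. Lemma~\ref{lem:size} is a variant of Gallai's edge bound for Gallai trees~\cite{Gallai}, proved by the usual induction. The passage from cardinalities to weights is the standard analysis of the greedy algorithm, due to Jenkyns~\cite{Jenkyns} and to Korte and Hausmann~\cite{KH}. The new ingredient is Lemma~\ref{lem:blocked}.

\subsection{Preliminaries}
Graphs are finite and simple. We identify a vertex set $A$ with the subgraph that it induces, write $A+r$ for $A\cup\{r\}$, and let $\partial(A)$ be the number of edges of $G$ with exactly one end in $A$.

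A \emph{Gallai tree} is a connected graph in which every block is a clique or an odd cycle; a single vertex counts as a block. A block is \emph{terminal} if it contains exactly one cut-vertex. A connected graph with more than one block has at least two terminal blocks. A \emph{diamond} is $K_4$ minus an edge. A Gallai tree has no induced diamond, since the diamond would lie in a single block.

\section{Graphs of Bounded Degree}\label{s:maxdeg}
Throughout this section, $\Delta\ge3$, the graph $G$ has maximum degree at most $\Delta$ and contains no $K_{\Delta+1}$, and $L$ is a list assignment with
\[
|L(v)|\ge\min\{\deg(v)+1,\Delta\}\qquad\text{for all }v\in V(G).
\]
These assumptions hold in the setting of Theorem~\ref{thm:BMS}. We begin with the degree-choosability theorem of Borodin and of Erd\H{o}s, Rubin, and Taylor.

\begin{theorem}[\cite{Borodin,ERT}]\label{thm:ERT}
Let $H$ be a connected graph with lists satisfying $|L'(v)|\ge\deg_H(v)$ for all $v$. If $H$ has no $L'$-coloring, then $H$ is a Gallai tree and $|L'(v)|=\deg_H(v)$ for all $v$.
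\end{theorem}

Call a nonempty set $A\subseteq V(G)$ \emph{bad} if it induces a Gallai tree and all its vertices have degree $\Delta$ in $G$. Each block of a bad set is $d$-regular for some $d\le\Delta-1$, because $\Delta\ge3$ and $G$ has no $K_{\Delta+1}$.

\begin{corollary}\label{cor:bad}
If an $L$-coloring of a set $T\subseteq V(G)$ does not extend to a component $A$ of $G-T$, then $A$ is bad.
\end{corollary}
\begin{proof}
After the colors of its neighbors in $T$ are deleted, each $v\in A$ retains at least $\deg_A(v)$ colors, and more if $\deg_G(v)<\Delta$. Apply Theorem~\ref{thm:ERT}.
\end{proof}

We will prove the following statement, which implies Theorem~\ref{thm:BMS}.

\begin{theorem}\label{thm:main}
For every request $f$ on a set $R$ and all weights $w\colon R\to[0,\infty)$, some $L$-coloring of $G$ agrees with $f$ on a set of weight at least $\frac{w(R)}{5\Delta+1}$. Consequently, with respect to $L$, the graph $G$ is $\frac1{5\Delta+1}$-flexible and weighted $\frac1{k(5\Delta+1)}$-flexible, where $k$ is the largest list size.
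\end{theorem}

We first show that many edges leave every bad set.

\begin{lemma}\label{lem:size}
Every bad set $A$ satisfies $|A|\le3\partial(A)-2\Delta$.
\end{lemma}
\begin{proof}
We use induction on $|A|$. If $A$ is a single $d$-regular block, then $\partial(A)=|A|(\Delta-d)$ is at least $|A|$ and at least $(d+1)(\Delta-d)\ge\Delta$, which gives the bound.

Otherwise, let $B$ be a terminal block, say $d$-regular, with cut-vertex $q$. If $d\le\Delta-2$, delete $X=B-q$. This lowers $\partial$ by $|X|(\Delta-d)-d\ge|X|$. If $d=\Delta-1$, then $q$ has exactly one neighbor outside $B$, and we delete $X=B$. This lowers $\partial$ by $|X|-2\ge|X|/3$. In both cases $A\setminus X$ is bad, and the bound follows by induction.
\end{proof}

Now fix a set $S\subseteq V(G)$. A \emph{trap} is a pair $(A,r)$ in which $r\notin S$ and $A$ is a bad component of $G-(S+r)$ containing a neighbor of $r$. A vertex $r\notin S$ is \emph{blocked} by $S$ if it has a neighbor in $S$ or there is a trap $(A,r)$.

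\begin{lemma}\label{lem:blocked}
Every set $S\subseteq V(G)$ blocks at most $5\Delta|S|$ vertices.
\end{lemma}
\begin{proof}
For a set $X$ disjoint from $S$, let $e(X)$ count the edges between $X$ and $S$. If $(A,r)$ is a trap, then $A+r$ is connected in $G-S$. Moreover, since $A$ is a component of $G-(S+r)$,
\begin{equation}\label{eq:inside}
\text{every connected subgraph of $G-S$ that meets $A$ and avoids $r$ lies in $A$.}
\end{equation}
We also have
\begin{equation}\label{eq:size}
|A|\le3e(A)+\Delta\qquad\text{and}\qquad e(A)\ge1.
\end{equation}
The first inequality follows from Lemma~\ref{lem:size}, as $\partial(A)\le e(A)+\Delta$. If $e(A)=0$, then $|A+r|\le\Delta+1$ and every vertex of $A$ has $\Delta$ neighbors in $A+r$, so $A+r$ would be a $K_{\Delta+1}$.

\begin{claim}\label{cl:diamond}
If $(A,r)$ is a trap with $e(A)\le\Delta-2$, then $A+r$ contains an induced diamond.
\end{claim}
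\begin{claimproof}{cl:diamond}
We have $|A|\ge2$, since a single vertex would send $\Delta-1$ edges to $S$. By~\eqref{eq:size}, some $x\in A$ has a neighbor in $S$. If $A$ is a single block, put $B=A$ and $q=x$. Otherwise, choose a terminal block $B$, with cut-vertex $q$, such that $x\notin B-q$. Put $X=B-q$, and let $B$ be $d$-regular. Then $|X|\ge d\ge1$, and each vertex of $X$ has exactly $\Delta-d$ neighbors in $S+r$. Hence
\[
d(\Delta-1-d)\le e(X)\le e(A)-1\le\Delta-3.
\]
The left side is at least $\Delta-2$ when $1\le d\le\Delta-2$, so $d=\Delta-1$. It follows that $r$ has at least $|X|-(\Delta-3)\ge2$ neighbors in $X$. If $B$ were a cycle of length at least $5$, then $\Delta=3$ and this count would give $r$ four neighbors. Thus $B\cong K_\Delta$. As $G$ has no $K_{\Delta+1}$, the vertex $r$ has a non-neighbor in $B$, and this vertex forms a diamond with $r$ and two neighbors of $r$ in $B$.
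\end{claimproof}

\begin{claim}\label{cl:count}
If $(A,r)$ is a trap, then $A+r$ contains at most $5e(A)$ blocked vertices.
\end{claim}
\begin{claimproof}{cl:count}
If $e(A)\ge\Delta-1$, then $|A+r|\le3e(A)+\Delta+1\le5e(A)$ by~\eqref{eq:size}. Otherwise, $A+r$ contains an induced diamond $Z$, and $r\in Z$ because $A$ is a Gallai tree.

Suppose that there is a trap $(A',v)$ with $v\in A\setminus Z$. Then $r\notin A'$, or else~\eqref{eq:inside} would place $Z$ inside the Gallai tree $A'$. So $A'+v$ meets $A$ and avoids $r$, and~\eqref{eq:inside} gives $A'+v\subseteq A$. But then $e(A')\le\Delta-2$, and Claim~\ref{cl:diamond} yields an induced diamond inside $A$, a contradiction. Hence every blocked vertex of $A+r$ lies in $Z$ or has a neighbor in $S$, and there are at most $4+e(A)\le5e(A)$ such vertices.
\end{claimproof}

Choose traps $(A_1,r_1),\dots,(A_m,r_m)$, where $m\ge0$ and the sets $A_i$ are pairwise disjoint, so that $U=\bigcup_i(A_i+r_i)$ is as large as possible. Suppose that some trap $(A,r)$ has $r\notin U$. By~\eqref{eq:inside}, whenever $A_i$ meets $A$ we have $A_i+r_i\subseteq A$. Discarding all such traps and adding $(A,r)$ then enlarges $U$, a contradiction.

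Therefore, every blocked vertex outside $U$ has a neighbor in $S$. By Claim~\ref{cl:count}, the number of blocked vertices is at most
\[
5\sum_{i=1}^m e(A_i)+e\bigl(V(G)\setminus(S\cup U)\bigr)\le5\,e\bigl(V(G)\setminus S\bigr)\le5\Delta|S|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call $S\subseteq R$ \emph{feasible} if some $L$-coloring of $G$ agrees with $f$ on $S$. By Lemma~\ref{lem:size}, no component of $G$ is bad, so the empty set is feasible by Corollary~\ref{cor:bad}.

If $S$ is feasible and $S+r\subseteq R$ is not, then $S$ blocks $r$. Indeed, suppose that $r$ has no neighbor in $S$. Then $f$ is an $L$-coloring of $S+r$, and it fails to extend to some component $A$ of $G-(S+r)$. By Corollary~\ref{cor:bad}, $A$ is bad. Also, $r$ has a neighbor in $A$, since otherwise a coloring witnessing the feasibility of $S$ would supply the extension. Thus $(A,r)$ is a trap.

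Order $R$ as $r_1,\dots,r_n$, with weights $w_1\ge\dots\ge w_n$, and put $w_{n+1}=0$. Starting from $S_0=\emptyset$, let $S_i=S_{i-1}+r_i$ if this set is feasible, and let $S_i=S_{i-1}$ otherwise. Subsets of feasible sets are feasible, so a rejected vertex cannot be added at any later stage. Hence each of $r_1,\dots,r_i$ lies in $S_i$ or is blocked by $S_i$, and Lemma~\ref{lem:blocked} gives $i\le(5\Delta+1)|S_i|$. Therefore,
\[
w(S_n)=\sum_{i=1}^n(w_i-w_{i+1})|S_i|\ge\frac1{5\Delta+1}\sum_{i=1}^n(w_i-w_{i+1})\,i=\frac{w(R)}{5\Delta+1}.
\]

Unit weights give the unweighted statement. For general weights $w(v,c)$, let each vertex request its heaviest color, with the weight of that color. This request carries at least a $\frac1k$ fraction of the total weight, which gives the weighted statement.
\end{proof}

\section{Conclusion}
If the vertices of a $K_\Delta$ all request one color, then at most one of them receives it. So, as noted in~\cite{BMS}, no fraction above $\frac1\Delta$ is possible in general. Theorem~\ref{thm:main} thus has the optimal order when each vertex puts weight on a single color, a case in which~\cite{BMS} obtains $\frac1{2\Delta^3}$. We leave open whether the same order is attainable for arbitrary weights.

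\begin{question}
Is there an absolute constant $c>0$ such that every connected graph $G\not\cong K_{\Delta+1}$ of maximum degree $\Delta\ge3$ is weighted $\frac c\Delta$-flexibly $\Delta$-choosable?
\end{question}

Finally, our proof bypasses a step that appears to need correction. In the arXiv version of~\cite{BMS}, the discharging for Theorem 2.8 asserts that $|R''|\ge\frac54|D|$. Here $R''$ is the precolored set and $D$ is the set of bad components, once no single uncoloring reduces $|D|$ by two or more. Take a proper edge coloring of $K_{3,3}$ by $\mathbb Z_3$, and let every list be $\mathbb Z_3$. Replace each edge $uv$ of color $c$, with $u$ in the first part, by a diamond whose two vertices of degree $2$ are joined to $u$ and $v$ and request $c$ and $c+1$, respectively. Uncoloring one of these vertices only merges two bad components into one, yet $|R''|=18$ and $|D|=15$. By Theorem~\ref{thm:main}, the statement of Theorem~\ref{thm:BMS} is unaffected.

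\begin{thebibliography}{99}
\raggedright

\bibitem{AKW}
M.~O. Albertson, A.~V. Kostochka, and D.~B. West.
Precoloring extensions of Brooks' theorem.
\emph{SIAM J. Discrete Math.}, 18(3):542--553, 2005.

\bibitem{Axenovich}
M.~Axenovich.
A note on graph coloring extensions and list-colorings.
\emph{Electron. J. Combin.}, 10(1):N1, 2003.

\bibitem{BB}
R.~Bi and P.~Bradshaw.
Flexible list coloring of graphs with maximum average degree less than $3$.
arXiv:2310.02979, 2023.

\bibitem{Borodin}
O.~V. Borodin.
Criterion of chromaticity of a degree prescription (in Russian).
In \emph{Abstracts of IV All-Union Conference on Theoretical Cybernetics}, pages 127--128, Novosibirsk, 1977.

\bibitem{BCK}
P.~Bradshaw, I.~Choi, and A.~Kostochka.
Flexible DP 3-coloring of sparse multigraphs.
arXiv:2510.13043, 2025.

\bibitem{BMS}
P.~Bradshaw, T.~Masa\v{r}\'ik, and L.~Stacho.
Flexible list colorings in graphs with special degeneracy conditions.
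\emph{J. Graph Theory}, 101(4):717--745, 2022.
Theorem numbers refer to arXiv:2006.15837.

\bibitem{DNP}
Z.~Dvo\v{r}\'ak, S.~Norin, and L.~Postle.
List coloring with requests.
\emph{J. Graph Theory}, 92(3):191--206, 2019.

\bibitem{ERT}
P.~Erd\H{o}s, A.~L. Rubin, and H.~Taylor.
Choosability in graphs.
\emph{Congr. Numer.}, 26:125--157, 1980.

\bibitem{Gallai}
T.~Gallai.
Kritische Graphen I.
\emph{Publ. Math. Inst. Hungar. Acad. Sci.}, 8:165--192, 1963.

\bibitem{Jenkyns}
T.~A. Jenkyns.
The efficacy of the ``greedy'' algorithm.
\emph{Congr. Numer.}, 17:341--350, 1976.

\bibitem{KH}
B.~Korte and D.~Hausmann.
An analysis of the greedy heuristic for independence systems.
\emph{Ann. Discrete Math.}, 2:65--74, 1978.

\end{thebibliography}

\end{document}
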